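\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ein}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aconv}{aconv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The alternative Daugavet property in symmetric spaces]
{The alternative Daugavet property and numerical index 1 in symmetric
spaces of functions and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


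\keywords{Daugavet property; alternative Daugavet property; numerical index;
lush space; rearrangement invariant space; symmetric operator space}

\subjclass[2020]{Primary 46B04. Secondary 46E30, 46L52.}

\begin{abstract}
We determine all real and complex symmetric spaces with the alternative
Daugavet property over an atomless measure space, and more generally over an
atomless semifinite von Neumann algebra. Neither separability nor a Fatou
condition is assumed. For a finite measure the only examples are $L_1$ and
$L_\infty$, up to a constant factor in the norm. For an infinite measure one
has to add the closure of $L_1\cap L_\infty$ in $L_\infty$ and two
one-parameter families of renormings of $L_\infty$. All these spaces have the
Daugavet property. We also determine which symmetric spaces are lush or have
numerical index~1.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the Daugavet property when each rank-one operator $T$ on it
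satisfies $\|\Id+T\|=1+\|T\|$. It has the alternative Daugavet property (ADP)
when this equation holds after $T$ is multiplied by a suitable scalar of
modulus one. Among the spaces $L_p[0,1]$ these properties occur only for $p=1$
and $p=\infty$, and one may ask whether rearrangement invariance leaves room
for other examples.

Kadets, Mart\'{\i}n, Mer\'{\i} and Werner \cite[Corollary~4.9]{KMMW}, improving
on \cite{AKM12}, proved that $L_1[0,1]$ is the only separable real
rearrangement invariant (r.i.)\ space on $[0,1]$ with the Daugavet property.
They reached the same conclusion for separable lush r.i.\ spaces, and left the
complex Daugavet case open \cite[Theorem~4.2 and Remark~4.11]{KMMW}. Acosta,
Kami\'nska and Masty{\l}o \cite[Theorems~3.6 and~4.4]{AKM15} then obtained two
results on real r.i.\ spaces with the Daugavet property. If the measure is
finite and the norm is a Fatou norm, the space is $L_1$ or $L_\infty$; if the
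measure is infinite and the norm is uniformly monotone, it is $L_1$. Recently
Huang, Nessipbayev, Sukochev and Xu \cite{HNSX} extended both results to real
spaces of self-adjoint measurable operators. For complex spaces and a finite
trace they identified the space up to equivalence of norms, under additional
hypotheses on the space or its K\"othe dual, and they have partial results for
infinite traces. That $L_1$ and $L_\infty$ are the only real or complex r.i.\
spaces on $[0,1]$ with the Daugavet property is stated as a conjecture in
\cite[Conjecture~1.1]{HNSX}, following \cite[Section~4.4]{KMRW}.

Our main result (Theorem~\ref{thm-main}) proves this conjecture with the
Daugavet property weakened to the ADP. It also gives the complete list for
infinite measures, and it holds for symmetric spaces of operators as well. On
$(0,\infty)$, writing $d(x)$ for the limit at infinity of the decreasing
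rearrangement of $x$, the list consists of $L_1$, the subspace $\{d=0\}$ of
$L_\infty$, and $L_\infty$ under the norms
$$
\max\{\|x\|_\infty,(1+c)d(x)\}\qquad\text{and}\qquad \|x\|_\infty+c\,d(x)
\qquad(c\geq0).
$$
All of these have the Daugavet property. The last family fails to have
numerical index~1 when $c>0$, while the other spaces are lush
(Theorem~\ref{thm-index}).

As in \cite[Section~4.2]{KMMW}, the proof uses the slice defined by
integration, averaging of rearrangements, and the fundamental function $\phi$.
The new step is to test the ADP on the difference of two characteristic
functions of equal measure. Comparing arguments of complex numbers then shows
that $\phi(t/2)/\phi(t)$ is $1$ or $1/2$ for every $t$.

The definitions are collected in Section~\ref{sec2}. Section~\ref{sec3}
contains the classification, and Section~\ref{sec4} treats numerical index~1
and lushness.

For a Banach space $Y$ we write $B_Y$ and $S_Y$ for its closed unit ball and
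unit sphere, $\T$ for its scalars of modulus one, and $\aconv(A)$ for the
absolutely convex hull of $A\subset Y$. A star on an operator denotes the
adjoint.

\section{Basic definitions}\label{sec2}

Throughout, $\M$ is a von Neumann algebra without minimal projections, with
unit $\ein$ and a faithful normal semifinite trace $\tau$. Every projection
$p$ then has subprojections of each trace in $[0,\tau(p)]$. In particular, a
projection of infinite trace contains an orthogonal sequence of projections of
infinite trace. We refer to \cite{DPS,FK} for the standard facts recalled
below.

Let $S(\M,\tau)$ be the algebra of $\tau$-measurable operators. The
\emph{singular value function} $\mu(x)$ of $x\in S(\M,\tau)$ is
$$
\mu_t(x)=\inf\{s\geq0: \tau(\chi_{(s,\infty)}(|x|))\leq t\}\qquad(t\geq0).
$$
It is non-increasing and right continuous, $\mu(x)=\mu(x^*)=\mu(|x|)$, and
$\mu(uxv)\leq\|u\|_\infty\|v\|_\infty\mu(x)$ for $u,v\in\M$. If
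$0\leq x\leq y$, then $\mu(x)\leq\mu(y)$. Moreover $\|x\|_\infty=\mu_0(x)$,
$\|x\|_1=\int_0^\infty\mu_t(x)\,dt$, and
$\|px\|_1\leq\int_0^{\tau(p)}\mu_t(x)\,dt$ for every projection $p$.

A \emph{symmetric space} over $(\M,\tau)$ is a non-zero Banach space
$X\subset S(\M,\tau)$ such that $x\in X$, $y\in S(\M,\tau)$ and
$\mu(y)\leq\mu(x)$ imply $y\in X$ and $\|y\|\leq\|x\|$. Its self-adjoint part
$X_h$ is a real Banach space.

\begin{remarks}\label{rem-basic}\leavevmode
\begin{itemize}
\item[(a)] Let $\M=L_\infty(\nu)$ for an atomless $\sigma$-finite measure
$\nu$, with the integral as trace. Then projections are characteristic
functions, $\mu(x)$ is the decreasing rearrangement of $|x|$, and the spaces
$X$ are the complex symmetric function spaces. The spaces $X_h$ are exactly
the real ones, since a real space is complexified by $\|x\|=\|\,|x|\,\|$. This
includes the r.i.\ spaces on $[0,1]$ of \cite[Section~2.a]{LT} and \cite{KMMW}.
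\item[(b)] One has $\|uxv\|\leq\|u\|_\infty\|x\|\|v\|_\infty$ and
$\|x^*\|=\|x\|$. The space $X$ contains all projections of sufficiently small
trace, hence all projections of finite trace. Its \emph{fundamental function}
is given by $\phi(\tau(p))=\|p\|$ on the interval $I$ of all finite
$t\in(0,\tau(\ein)]$.
\item[(c)] A functional $f\in X^*$ is \emph{hermitian} if it is real on $X_h$.
Then $f$ has the same norm on $X_h$ as on $X$, because
$|f(x)|=f(\re(\theta x))$ for a suitable $\theta\in\T$.
\end{itemize}
\end{remarks}

For $x\in\M$ put $d(x)=\lim_{t\to\infty}\mu_t(x)$, and let
$\M_0=\{x\in\M:d(x)=0\}$, with the norm $\|\cdot\|_\infty$. This ideal is the
closure of the set of elements whose support has finite trace, and $d$ is the
quotient norm of $\M/\M_0$. If $\tau(\ein)<\infty$, then $\M_0=\M$. If
$\tau(\ein)=\infty$ and $c\geq0$, we let $\M_{\infty,c}$ and $\M_{1,c}$ denote
$\M$ with the norms
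$$
\|x\|_{\infty,c}=\max\{\|x\|_\infty,(1+c)d(x)\},\qquad
\|x\|_{1,c}=\|x\|_\infty+c\,d(x).
$$
These are symmetric spaces, and for $c=0$ both are $\M$ with its usual norm.

We turn to the isometric properties. A real or complex Banach space $Y$ has
the Daugavet property if and only if for all $x\in S_Y$, $f\in S_{Y^*}$ and
$\eps>0$ there is $y\in B_Y$ with $\re f(y)>1-\eps$ and $\|x+y\|>2-\eps$
\cite{KSSW}. It has the ADP if and only if for all such $x$, $f$ and $\eps$
there is $y\in B_Y$ with
\begin{equation}\label{eq-ADP}
\re f(y)>1-\eps\qquad\text{and}\qquad \max_{\theta\in\T}\|\theta x+y\|>2-\eps
\end{equation}
\cite[Proposition~2.1]{MO}. To treat real and complex scalars together we use
the following condition on a (complex) symmetric space $X$.
\begin{itemize}
\item[(H)] For every self-adjoint $x\in S_X$, every hermitian $f\in S_{X^*}$
and every $\eps>0$ there is $y\in B_X$ satisfying \eqref{eq-ADP}.
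\end{itemize}
Condition (H) holds if $X$ has the ADP. By Remark~\ref{rem-basic}(c) it also
holds if $X_h$ has the ADP.

The \emph{numerical radius} of an operator $T$ on $Y$ is
$$
v(T)=\sup\{|f(Tx)|:x\in S_Y,\ f\in S_{Y^*},\ f(x)=1\}.
$$
The space has \emph{numerical index}~1 if $v(T)=\|T\|$ for all $T$.
Equivalently \cite{DMPW}, $\max_{\theta\in\T}\|\Id+\theta T\|=1+\|T\|$ for all
$T$, so such spaces have the ADP. Finally, $Y$ is \emph{lush} if for all
$x,y\in S_Y$ and $\eps>0$ there is $f\in S_{Y^*}$ such that the slice
$S=\{z\in B_Y:\re f(z)>1-\eps\}$ contains $x$ and $\dist(y,\aconv(S))<\eps$.
Lush spaces have numerical index~1 \cite[Proposition~2.2]{BKMW}.

\section{Symmetric spaces with the alternative Daugavet property}\label{sec3}

This section is devoted to the following classification.

\begin{theorem}\label{thm-main}
For a symmetric space $X$ over $(\M,\tau)$ the following are equivalent.
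\begin{itemize}
\item[(i)] $X$ has the Daugavet property.
\item[(ii)] $X_h$ has the Daugavet property.
\item[(iii)] $X$ has the ADP.
\item[(iv)] $X_h$ has the ADP.
\item[(v)] After its norm is multiplied by a positive constant, $X$ coincides
as a normed space with $L_1(\M,\tau)$, with $\M_0$, or, when
$\tau(\ein)=\infty$, with $\M_{\infty,c}$ or $\M_{1,c}$ for some $c\geq0$.
\end{itemize}
\end{theorem}

We state separately the case of function spaces over a finite measure, which
follows from Remark~\ref{rem-basic}(a).

\begin{corollary}\label{cor-finite}
A real or complex symmetric function space over a finite atomless measure
space has the ADP if and only if it is $L_1$ or $L_\infty$, with a constant
multiple of the canonical norm. The same holds for the Daugavet property.
\end{corollary}

Each of (i)--(iv) implies (H), and (i) and (ii) imply (iii) and (iv)
respectively. In the first two subsections we show that (H) implies (v). In
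the third we show that (v) implies (i) and (ii).

\subsection{The fundamental function is linear or constant}

\begin{theorem}\label{thm-phi}
If $X$ satisfies \textup{(H)}, then either $\phi(t)/t$ or $\phi(t)$ is
constant on $I$.
\end{theorem}

The proof requires five lemmas. The first is a familiar averaging principle;
compare \cite[Corollaries~4.5 and~4.6]{KMMW}. We include its proof because no
continuity property of the norm is assumed here.

\begin{lemma}\label{lem-average}
Let $x\in X$, let $p_1,p_2$ be orthogonal projections of trace
$s\in(0,\infty)$, and put $a=\frac1s\int_0^s\mu_t(x)\,dt$ and
$b=\frac1s\int_s^{2s}\mu_t(x)\,dt$. Then $a<\infty$ and
$\|ap_1+bp_2\|\leq\|x\|$. Consequently
\begin{equation}\label{eq-L1}
\int_0^t\mu_u(x)\,du\leq\frac{t}{\phi(t)}\|x\|\qquad(t\in I).
\end{equation}
The function $\phi$ is non-decreasing and continuous on $I$, and $\phi(t)/t$
is non-increasing.
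\end{lemma}

\begin{proof}
Write $p_1=e_1+\dots+e_n$ and $p_2=e_{n+1}+\dots+e_{2n}$ with projections of
trace $s/n$, and let $x_n=\sum_{k=1}^{2n}\mu_{ks/n}(x)e_k$. Then
$\mu(x_n)\leq\mu(x)$, and permuting the coefficients does not change
$\mu(x_n)$. Averaging over the cyclic shifts within the two blocks gives
$\|a_np_1+b_np_2\|\leq\|x\|$, where $a_n$ and $b_n$ are lower Riemann sums for
$a$ and $b$. Letting $n\to\infty$ proves the first assertion.

Averaging $ap_1+bp_2$ with $bp_1+ap_2$ gives \eqref{eq-L1} for $t=2s$. If we
take for $x$ a projection of trace at most $t$, we see that $\phi(t)/t$ is
non-increasing. Clearly $\phi$ is non-decreasing, and these two facts imply
continuity.
\end{proof}

The next lemma is an approximate version of \cite[Lemma~4.1]{KMMW}.

\begin{lemma}\label{lem-phase}
Let $\rho_n\in B_{\M^*}$ satisfy $\rho_n(\ein)\to1$. Then
$\rho_n(q_n)-|\rho_n(q_n)|\to0$ for every sequence $(q_n)$ of projections.
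\end{lemma}

\begin{proof}
Since $\theta q_n+\theta'(\ein-q_n)$ is unitary for $\theta,\theta'\in\T$, we
have $|\rho_n(q_n)|+|\rho_n(\ein-q_n)|\leq1$. Thus
$0\leq|\rho_n(q_n)|-\re\rho_n(q_n)\leq1-\re\rho_n(\ein)\to0$, and the claim
follows.
\end{proof}

\begin{lemma}\label{lem-cut}
Let $e$ be a projection, $z=ez\in L_1(\M,\tau)$ and $L>0$. Then there is a
projection $q\leq e$ with $\tau(e-q)\leq\|z\|_1/L$ and $\|qz\|_\infty\leq L$.
\end{lemma}

\begin{proof}
The support of $|z^*|$ lies under $e$. Take $q=e-\chi_{(L,\infty)}(|z^*|)$ and
use Chebyshev's inequality.
\end{proof}

The remaining two lemmas share the following setting. Suppose that $X$
satisfies (H), let $p_1,p_2$ be orthogonal projections with the same finite
non-zero trace, and put
$$
p=p_1+p_2,\qquad r=p_1-p_2.
$$
Multiplying the trace and the norm by constants affects neither lemma, so in
the proofs we assume $\tau(p)=\|p\|=1$. By \eqref{eq-L1} we then have
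$\|pz\|_1\leq\|z\|$ for $z\in X$, and $z\mapsto\tau(pz)$ is a hermitian
functional of norm one.

Let $x\in X_h$ have norm one and satisfy $px=ar$ for some $a>0$. Apply (H) to
$x$ and this functional with $\eps=1/n$, and take a norming functional for the
resulting vector $\theta_nx+y_n$. After passing to a subsequence we have
$y_n\in B_X$, $\psi_n\in B_{X^*}$ and $\omega\in\T$ with
\begin{equation}\label{eq-test}
\tau(py_n)\to1,\qquad \psi_n(y_n)\to1,\qquad \psi_n(x)\to\omega.
\end{equation}
The numbers $\omega$ and $-\omega$ cannot both equal $1$. Hence we can fix
$e\in\{p_1,p_2\}$ and $\sigma\in\{-1,1\}$ with
$$
er=re=\sigma e\qquad\text{and}\qquad\zeta:=\sigma\omega\neq1 .
$$
Let $q_n\leq e$ be arbitrary projections, so that $q_nx=\sigma aq_n$. We apply
Lemma~\ref{lem-phase} to the functionals $z\mapsto\tau(pzy_n)$,
$z\mapsto\psi_n(zy_n)$ and $z\mapsto\bar\omega\psi_n(zx)$ on $\M$. This gives
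\begin{align}
\tau(q_ny_n)-|\tau(q_ny_n)|&\to0,\label{eq-ph1}\\
\psi_n(q_ny_n)-|\psi_n(q_ny_n)|&\to0,\label{eq-ph2}\\
\psi_n(q_n)-\zeta\,|\psi_n(q_n)|&\to0.\label{eq-ph3}
\end{align}

\begin{lemma}\label{lem-A}
Suppose that $X$ satisfies \textup{(H)} and that $\|p+sr\|>\|p\|$ for all
$s>0$. Let $x\in X_h$ satisfy $px=ar$ with $a>0$. Then there are
$e\in\{p_1,p_2\}$ and projections $q_n\leq e$ such that $\tau(e-q_n)\to0$ and
$\|(\ein-q_n)x\|\to\|x\|$.
\end{lemma}

\begin{proof}
We may assume $\|x\|=1$ and use the objects constructed above.

\smallskip\noindent\textbf{Claim:} $\|py_n-p\|_1\to0$.

\smallskip\noindent\emph{Proof of the Claim.}
Write $py_n=h_nw_n$, where $h_n=|(py_n)^*|$ is supported under $p$ and
$w_n=pw_n$ is a partial isometry. Let $a_n\geq b_n$ be the mean values of
$\mu(h_n)$ on $[0,\frac12]$ and $[\frac12,1]$. Then
$(a_n+b_n)/2=\|py_n\|_1\to1$ by \eqref{eq-test}, and Lemma~\ref{lem-average}
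gives
$$
\Bigl\|\frac{a_n+b_n}{2}\,p+\frac{a_n-b_n}{2}\,r\Bigr\|\leq1 .
$$
By hypothesis, the bounded sequence $(a_n-b_n)$ can have no positive limit
point. Thus $a_n\to1$, $b_n\to1$, and $m_n:=\mu_{1/2}(h_n)\in[b_n,a_n]$ tends
to $1$. Therefore
$$
\|h_n-p\|_1=\int_0^1|\mu_t(h_n)-1|\,dt\leq\frac{a_n-b_n}{2}+|m_n-1|\to0 .
$$
Hence $\|py_n-w_n\|_1=\|(h_n-p)w_n\|_1\to0$, and so
$\tau(w_np)=\tau(w_n)\to1$. Since $w_n-p=p(w_n-p)$, the Cauchy--Schwarz
inequality yields
$$
\|w_n-p\|_1^2\leq\tau\bigl((w_n-p)(w_n-p)^*\bigr)\leq2-2\re\tau(w_n)\to0 .
$$
This proves the Claim.

\smallskip
Choose $\delta_n>0$ with $\delta_n\to0$ and $\|ey_n-e\|_1\leq\delta_n^2$.
Lemma~\ref{lem-cut} provides projections $q_n\leq e$ with
$\tau(e-q_n)\leq\delta_n$ and $\|q_ny_n-q_n\|_\infty\leq\delta_n$. Then
$$
\|q_ny_n-q_n\|\leq\|q_n\|\,\|q_ny_n-q_n\|_\infty\leq\delta_n,
$$
so $\psi_n(q_ny_n)-\psi_n(q_n)\to0$. Comparing \eqref{eq-ph2} with
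\eqref{eq-ph3} we obtain $(1-\zeta)|\psi_n(q_n)|\to0$. As $\zeta\neq1$, it
follows that $\psi_n(q_nx)=\sigma a\psi_n(q_n)\to0$. Thus
$1\geq\|(\ein-q_n)x\|\geq|\psi_n(x)-\psi_n(q_nx)|\to1$.
\end{proof}

\begin{lemma}\label{lem-B}
Suppose that $X$ satisfies \textup{(H)} and that $\|p+sr\|\leq\|p\|$ for some
$s>0$. Then $\|p_1\|=\|p\|/2$.
\end{lemma}

\begin{proof}
By convexity we may assume $s\leq1$. We first show that
\begin{equation}\label{eq-flat}
\|p+s(q-\tau(q)p)\|\leq1\qquad\text{for every projection }q\leq p .
\end{equation}
Put $\lambda=\tau(q)$. If $\lambda$ is rational, split $p$ into an even number
of projections $e_1,\dots,e_{2m}$ of equal trace such that $q$ is the sum of
some of them. Then $q-\lambda p=\sum_j v_je_j$, where $v\in[-1,1]^{2m}$ and
$\sum_jv_j=0$. The extreme points of this polytope are the vectors with $m$
entries $1$ and $m$ entries $-1$. For each of them $p+s\sum_jv_je_j$ has the
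same singular value function as $p+sr$, so \eqref{eq-flat} follows by
convexity. If $\lambda$ is irrational, take a projection $q'$ with
$q\leq q'\leq p$ and rational trace $\lambda'$. Then
$$
0\leq p+s(q-\lambda p)\leq p+s(q'-\lambda'p)+s(\lambda'-\lambda)p,
$$
and we let $\lambda'$ decrease to $\lambda$.

Now use the construction preceding Lemma~\ref{lem-A} with $x=r$, and define
$\rho_n\in B_{\M^*}$ by $\rho_n(z)=\bar\omega\psi_n(rz)$. Note that
$\rho_n(z)=\rho_n(pz)$, that $|\rho_n(z)|\leq\|pz\|$, and that
$\rho_n(p)=\rho_n(\ein)\to1$.

\smallskip\noindent\textbf{Claim:} $\rho_n(z)\to\tau(pz)$ uniformly for
$\|z\|_\infty\leq1$.

\smallskip\noindent\emph{Proof of the Claim.}
Applying \eqref{eq-flat} to $q$ and to $p-q$ we get
$\re\rho_n(p\pm s(q-\tau(q)p))\leq1$, that is,
$$
|\re\rho_n(q)-\tau(q)\re\rho_n(p)|\leq\frac{1-\re\rho_n(p)}{s}.
$$
By Lemma~\ref{lem-phase}, the imaginary part of $\rho_n(q)$ tends to $0$
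uniformly in $q$. Hence $\rho_n(q)\to\tau(q)$ uniformly over the projections
$q\leq p$. Every positive contraction in $p\M p$ has the form
$\sum_{k\geq1}2^{-k}q_k$ with projections $q_k\leq p$. So $\rho_n\to\tau$
uniformly on the unit ball of $p\M p$.

It remains to consider contractions $z=pz(\ein-p)$, for which $\tau(pz)=0$.
For $\lambda>0$ and $\theta\in\T$ we have
$\|p+\lambda\theta z\|_\infty^2=\|p+\lambda^2zz^*\|_\infty\leq1+\lambda^2$,
whence
$$
|\rho_n(p)|+\lambda|\rho_n(z)|\leq1+\lambda^2/2 .
$$
Thus $\limsup_n\sup_z|\rho_n(z)|\leq\lambda/2$ for every $\lambda>0$, and the
Claim is proved.

\smallskip
Fix $L\geq2$. Since $\|ey_n\|_1\leq1$, Lemma~\ref{lem-cut} gives projections
$q_n\leq e$ with $\tau(e-q_n)\leq1/L$ and $\|q_ny_n\|_\infty\leq L$. As
$rq_n=\sigma q_n$, the Claim yields
$$
\psi_n(q_ny_n)=\zeta\rho_n(q_ny_n)=\zeta\tau(q_ny_n)+o(1).
$$
By \eqref{eq-ph1} and \eqref{eq-ph2} we obtain
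$(1-\zeta)|\tau(q_ny_n)|\to0$, so $\tau((p-q_n)y_n)\to1$. The trace of $p-q_n$
is at most $t=\frac12+\frac1L$. Hence \eqref{eq-L1} gives $1\leq t/\phi(t)$,
and letting $L\to\infty$ we get $\phi(\frac12)\leq\frac12$. The opposite
inequality is the triangle inequality for $p=p_1+p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-phi}]
Let $t\in I$ and choose $p_1,p_2$ of trace $t/2$. The hypothesis of one of
the last two lemmas holds. In the case of Lemma~\ref{lem-A} we take $x=r$.
Then $\|(\ein-q_n)r\|=\phi(\tau(p-q_n))\to\phi(t/2)$, so $\phi(t/2)=\phi(t)$.
In the case of Lemma~\ref{lem-B} we have $\phi(t/2)=\phi(t)/2$.

The continuous function $\phi(t/2)/\phi(t)$ on the interval $I$ therefore
takes only the values $1$ and $1/2$, and so it is constant. Accordingly, one
of the monotone functions $\phi(t)$ and $\phi(t)/t$ is invariant under
$t\mapsto t/2$. That function is constant.
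\end{proof}

\subsection{From the fundamental function to the norm}

\begin{theorem}\label{thm-nec}
If $X$ satisfies \textup{(H)}, then \textup{(v)} of Theorem~\ref{thm-main}
holds.
\end{theorem}

When $\phi$ is constant and the trace is infinite, $\phi$ does not determine
the norm. The following lemma reduces this case to a problem in the plane. Put
$C=\{(a,b):a\geq b\geq0\}$.

\begin{lemma}\label{lem-N}
Suppose that $\tau(\ein)=\infty$, that $X=\M$ as a set, that $\phi\equiv1$,
and that $X$ satisfies \textup{(H)}. Then there is a continuous, sublinear,
coordinatewise non-decreasing function $N$ on $C$ such that
$$
\|x\|=N(\|x\|_\infty,d(x))\qquad(x\in X).
$$
\end{lemma}

\begin{proof}
For $(a,b)\in C$ and $t>0$ put $N_t(a,b)=\|ap+b(\ein-p)\|$, where $p$ is any
projection of trace $t$. Each $N_t$ is continuous, sublinear and
non-decreasing on $C$, and $N_t(a,b)$ is non-decreasing in $t$.

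Let $a>0$, halve $p$ as before, and put $x=ar+b(\ein-p)$. Then
$\|x\|=N_t(a,b)$. Letting $t\to0$ in \eqref{eq-L1} shows that the norm of $X$
dominates $\|\cdot\|_\infty$, so $\|p+sr\|\geq1+s>\|p\|$ for $s>0$. Hence
Lemma~\ref{lem-A} applies. For the projections $q_n$ it provides,
$$
|(\ein-q_n)x|=a(p-q_n)+b(\ein-p),
$$
and $\tau(p-q_n)\leq2t/3$ for large $n$. It follows that
$N_t(a,b)\leq N_{2t/3}(a,b)$. So $N_t$ does not depend on $t$, and we call it
$N$.

Now let $x\in X$, $a=\|x\|_\infty$, $b=d(x)$ and $\eps>0$. Put
$a'=\max\{a-\eps,b\}$. For small $t'$ and large $t$ we have
$$
a'\chi_{[0,t')}+b\chi_{[t',\infty)}\leq\mu(x)\leq
(a+\eps)\chi_{[0,t)}+(b+\eps)\chi_{[t,\infty)} .
$$
Therefore $N(a',b)\leq\|x\|\leq N(a+\eps,b+\eps)$, and we let $\eps\to0$.
\end{proof}

The last part of the next proof is in the spirit of the theorem of
\cite{BKSW} that, among absolute sums of two spaces, only the $\ell_1$- and
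$\ell_\infty$-sums preserve the Daugavet property.

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
By Theorem~\ref{thm-phi} we may rescale the norm so that $\phi(t)=t$ on $I$ or
$\phi\equiv1$.

(1) \emph{The case $\phi(t)=t$.} By \eqref{eq-L1}, $\|x\|_1\leq\|x\|$ for all
$x\in X$. Conversely, suppose that $|x|=\sum_{k=1}^n\lambda_ke_k$ with
$\lambda_k\geq0$ and projections $e_k$ of finite trace. Then
$\|x\|\leq\sum_k\lambda_k\tau(e_k)=\|x\|_1$. Such elements are dense in
$L_1(\M,\tau)$ and $X$ is complete, so $X=L_1(\M,\tau)$ with equal norms.

(2) \emph{The case $\phi\equiv1$.} By \eqref{eq-L1},
$\|x\|_\infty\leq\|x\|$ for all $x\in X$. If $x\in\M$ has a support projection
$p$ of finite trace, then $\|x\|\leq\|x\|_\infty\|p\|=\|x\|_\infty$. By
completeness, $\M_0\subset X\subset\M$, and the norm of $X$ agrees with
$\|\cdot\|_\infty$ on $\M_0$. If $X=\M_0$ we are done.

Otherwise $\tau(\ein)=\infty$ and $d(x)>0$ for some $x\in X$. Since
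$d(x)\mu(\ein)\leq\mu(x)$, we get $\ein\in X$ and so $X=\M$ as a set. Put
$K=\|\ein\|\geq1$ and let $N$ be as in Lemma~\ref{lem-N}. Then $N(1,0)=1$,
$N(1,1)=K$, and
\begin{equation}\label{eq-Nlower}
N(a,b)\geq\max\{a,Kb\}\qquad((a,b)\in C).
\end{equation}
Sublinearity shows that if $N(U+V)=N(U)+N(V)$, then $N$ is linear on the cone
generated by $U$ and $V$. We shall also use the inequality
\begin{equation}\label{eq-Nupper}
\|\theta x+y\|\leq N\bigl(\|x\|_\infty+\|y\|_\infty,\ d(x)+d(y)\bigr)
\qquad(\theta\in\T).
\end{equation}
Fix a projection $p$ of trace one, and let
$s=\max\{\beta\in[0,1]:N(1,\beta)\leq1\}$. Then $N(a,b)=a$ whenever
$0\leq b\leq sa$.

(a) Suppose that $s=0$. Apply (H) to $x=\ein/K$ and $f(z)=\tau(pz)$ with
$\eps=1/n$. The resulting $y_n\in B_X$ satisfy $\|y_n\|_\infty\to1$. Each
limit point $\beta$ of $(d(y_n))$ has $N(1,\beta)\leq1$, so $d(y_n)\to0$. By
\eqref{eq-Nupper},
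$$
N\bigl((1/K,1/K)+(1,0)\bigr)\geq2 .
$$
Hence $N$ is linear on $C$, that is, $N(a,b)=a+(K-1)b$. Thus $X=\M_{1,K-1}$.

(b) Suppose that $s>0$. Let $\eta$ be a state of $\M$ vanishing on the proper
closed ideal $\M_0$. Then $|\eta(z)|\leq d(z)$, so $K\eta$ is a hermitian
functional of norm one on $X$. Apply (H) to $x=p$ and $f=K\eta$ with
$\eps=1/n$. The resulting $y_n\in B_X$ satisfy $d(y_n)\to1/K$, and along a
subsequence $\|y_n\|_\infty$ tends to some $\alpha$. Then
$N(\alpha,1/K)\leq1$, while $N((1,0)+(\alpha,1/K))\geq2$ by
\eqref{eq-Nupper}. Consequently
$$
N(1+\lambda\alpha,\lambda/K)=1+\lambda\qquad(\lambda>0).
$$
For $\lambda/K\leq s$ the left-hand side equals $1+\lambda\alpha$. So
$\alpha=1$ and $N(1,1/K)\leq1$. By monotonicity, equality holds in
\eqref{eq-Nlower}. Thus $X=\M_{\infty,K-1}$.
\end{proof}

\subsection{The spaces in the list have the Daugavet property}

For the complex spaces $L_1(\M,\tau)$, $\M_0$ and $\M$ the next result is due
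to Oikhberg \cite[Theorem~2.1]{O}. We adapt the usual method of perturbing on
small disjoint pieces, which also covers the other norms and the self-adjoint
parts.

\begin{theorem}\label{thm-suff}
If $X$ is one of the spaces in \textup{(v)} of Theorem~\ref{thm-main}, then
$X$ and $X_h$ have the Daugavet property.
\end{theorem}

\begin{proof}
Let $Y$ be $X$ or $X_h$, and fix $x\in S_Y$, $f\in S_{Y^*}$ and a small
$\eps>0$.

(1) \emph{The space $L_1(\M,\tau)$.} Here $f(y)=\tau(zy)$ for some $z\in\M$ of
norm one, which is self-adjoint if $Y=X_h$. Let $z=v|z|$ be its polar
decomposition. Choose a non-zero projection
$q\leq\chi_{(1-\eps,1]}(|z|)$ of finite trace with
$\int_0^{\tau(q)}\mu_t(x)\,dt<\eps$. If $Y=X_h$, choose it so that also
$vq=\pm q$. Put $y=qv^*/\tau(q)$ and $q'=vqv^*$. Then $y\in S_Y$, $y=qyq'$ and
$f(y)=\tau(|z|q)/\tau(q)\geq1-\eps$.

The map $w\mapsto qwq'+(\ein-q)w(\ein-q')$ is the average of the identity and
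the isometry $w\mapsto(2q-\ein)w(2q'-\ein)$. Its two summands have orthogonal
left supports and orthogonal right supports. Therefore
$$
\|x+y\|_1\geq\|y+qxq'\|_1+\|(\ein-q)x(\ein-q')\|_1\geq(1-\eps)+(1-2\eps).
$$

(2) \emph{The remaining spaces.} For $X=\M_0$ put $c=0$. Choose $y\in S_Y$
with $\re f(y)>1-\eps$, and set
$$
(\alpha,\beta)=
\begin{cases}
(1,\,1/(1+c))&\text{if }X=\M_{\infty,c},\\
(\|y\|_\infty,\,d(y))&\text{if }X=\M_0\text{ or }X=\M_{1,c}.
\end{cases}
$$
In all cases $\beta\leq\alpha$, $\|y\|_\infty\leq\alpha$ and $d(y)\leq\beta$.
We may assume that $\eps<\|x\|_\infty$, and that $\eps<d(x)$ if $d(x)>0$.

Let $x=u|x|$ be the polar decomposition. Take a non-zero projection
$p\leq\chi_{(\|x\|_\infty-\eps,\infty)}(|x|)$ of finite trace. If $d(x)>0$,
take a projection $q\leq\chi_{(d(x)-\eps,\infty)}(|x|)-p$ of infinite trace;
otherwise put $q=0$. When $Y=X_h$, we choose each of $p$ and $q$ under the
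support of $x_+$ or under that of $x_-$.

Let $(p_n)$ be an orthogonal sequence of non-zero subprojections of $p$. Let
$(q_n)$ be an orthogonal sequence of subprojections of $q$, of infinite trace
if $q\neq0$. Put $e_n=p_n+q_n$, $e_n'=ue_nu^*$, and
$$
y_n=(\ein-e_n')\,y\,(\ein-e_n)+u(\alpha p_n+\beta q_n).
$$
The two summands have orthogonal left supports and orthogonal right supports.
Computing in $\M$ and in $\M/\M_0$ we get $\|y_n\|_\infty\leq\alpha$ and
$d(y_n)\leq\beta$. If $Y=X_h$, then $e_n'=e_n$ and $y_n$ is self-adjoint. So
$y_n\in B_Y$ in every case.

Both $(e_n)$ and $(e_n')$ are orthogonal sequences, and
$$
y_n-y=-e_n'y-ye_n+e_n'ye_n+u(\alpha p_n+\beta q_n).
$$
Hence $\|\sum_{n\leq m}\theta_n(y_n-y)\|_\infty\leq4\alpha$ for all $m$ and
all $\theta_n\in\T$. The norm of $X$ is equivalent to $\|\cdot\|_\infty$, so
$\sum_n|f(y_n-y)|<\infty$. In particular $\re f(y_n)>1-\eps$ for large $n$.

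Next, $p_nu^*(x+y_n)p_n=p_n|x|p_n+\alpha p_n$, which gives
$$
\|x+y_n\|_\infty\geq\|x\|_\infty+\alpha-\eps .
$$
If $d(x)>0$, then $q_nu^*(x+y_n)q_n=q_n|x|q_n+\beta q_n$ and
$\tau(q_n)=\infty$, so
$$
d(x+y_n)\geq d(x)+\beta-\eps .
$$
If $d(x)=0$, then $x$ and $y_n-y$ lie in $\M_0$, so $d(x+y_n)=d(y)$.

For $\M_0$ and $\M_{1,c}$ we add these estimates. For $\M_{\infty,c}$ we use
the first one if $\|x\|_\infty=1$, and the second one if $(1+c)d(x)=1$. In
each case $\|x+y_n\|\geq2-(1+c)\eps$.
\end{proof}

Theorems~\ref{thm-nec} and~\ref{thm-suff} together prove
Theorem~\ref{thm-main}.

\begin{remark}
Under the hypotheses used in earlier work the list becomes shorter. Recall
that $X$ has a \emph{Fatou norm} if $0\leq x_i\uparrow x\in X$ implies
$\|x_i\|\to\|x\|$. This fails for $\M_{\infty,c}$ and $\M_{1,c}$ when $c>0$:
the projections of finite trace have norm at most one and increase to $\ein$,
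which has norm $1+c$. So the symmetric spaces with a Fatou norm and the ADP
are $L_1(\M,\tau)$, $\M_0$ and $\M$. Moreover, a space with constant
fundamental function is not separable, not order continuous and not strictly
monotone. Under any one of these three assumptions only $L_1(\M,\tau)$ can
remain.
\end{remark}

\section{Numerical index 1 and lushness}\label{sec4}

For symmetric spaces over $(\M,\tau)$ the ADP does not imply numerical
index~1, but numerical index~1 does imply lushness. The following theorem
extends \cite[Theorem~4.2]{KMMW}.

\begin{theorem}\label{thm-index}
Let $X$ be a symmetric space over $(\M,\tau)$, and let $Y$ be $X$ or $X_h$.
The following are equivalent.
\begin{itemize}
\item[(i)] $Y$ is lush.
\item[(ii)] $Y$ has numerical index~$1$.
\item[(iii)] $\M$ is commutative and, up to a constant factor in the norm, $X$
is $L_1(\M,\tau)$, $\M_0$ or $\M_{\infty,c}$ for some $c\geq0$.
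\end{itemize}
\end{theorem}

Two lemmas exclude the other spaces of Theorem~\ref{thm-main}. The first uses
the square-zero argument known from the theory of $C^*$-algebras
\cite{Huruya}.

\begin{lemma}\label{lem-noncomm}
If $\M$ is not commutative, then neither $X$ nor $X_h$ has numerical
index~$1$.
\end{lemma}

\begin{proof}
Let $p$ be a non-central projection. The polar decomposition of a non-zero
element of $p\M(\ein-p)$ gives a partial isometry $w\neq0$ with $w^2=0$. The
operator $Tx=wx$ on $X$ has norm one, since $\|wq\|=\|q\|$ for projections
$q\leq w^*w$ of finite trace. If $f(x)=\|f\|=\|x\|=1$, then $z\mapsto f(zx)$
is a state of $\M$. For $\theta\in\T$ the operator
$(\theta w+\bar\theta w^*)^2=ww^*+w^*w$ is a projection, so
$\re f(\theta wx)\leq1/2$. Hence $v(T)\leq1/2$.

On $X_h$ consider $Rx=i(px-xp)$. It is non-zero, since otherwise $p$ would
commute with all projections of finite trace and so be central. The maps
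$\exp(tR)x=e^{itp}xe^{-itp}$ are isometries. If $f(x)=\|f\|=\|x\|=1$, the
function $t\mapsto f(\exp(tR)x)$ therefore has a maximum at $0$, and
$f(Rx)=0$. Hence $v(R)=0$.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $\M$ be commutative, $\tau(\ein)=\infty$ and $c>0$. Then neither
$\M_{1,c}$ nor its self-adjoint part has numerical index~$1$.
\end{lemma}

\begin{proof}
Take a non-zero projection $p$ of finite trace and a state $\eta$ vanishing on
$\M_0$. Put $\kappa=2(1+c)-2\sqrt{1+c^2}>0$ and
$$
Tx=(\ein-2p)x+\kappa\,\eta(x)p .
$$
This operator leaves the self-adjoint part invariant. It maps $\ein-2p$, of
norm $1+c$, to $\ein+\kappa p$, of norm $1+c+\kappa$. So $\|T\|>1$ on both
spaces.

Let $\theta\in\T$, $a=\|x\|_\infty$ and $b=d(x)$. Looking separately at $p$
and $\ein-p$ we find
$$
\|x+\theta Tx\|_{1,c}\leq
\max\{|1-\theta|a+\kappa b,\ |1+\theta|a\}+c\,|1+\theta|b .
$$
Clearly $|1+\theta|(a+cb)\leq2(a+cb)$. Since $|1-\theta|^2+|1+\theta|^2=4$, we
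have $|1-\theta|+c|1+\theta|\leq2\sqrt{1+c^2}$, and so
$$
|1-\theta|a+\kappa b+c|1+\theta|b\leq2(a-b)+\bigl(2\sqrt{1+c^2}+\kappa\bigr)b
=2(a+cb).
$$
Thus $\max_{\theta\in\T}\|\Id+\theta T\|\leq2<1+\|T\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-index}]
We recalled in Section~\ref{sec2} that (i) implies (ii). If (ii) holds, then
$Y$ has the ADP, and (iii) follows from Theorem~\ref{thm-main} and the two
lemmas.

Assume (iii) and let $x,y\in S_Y$. It suffices to find $f\in S_{Y^*}$ with
$f(x)=1$ such that $y$ lies in the closure of $\aconv(F)$, where
$F=\{z\in B_Y:f(z)=1\}$.

If $X=L_1(\M,\tau)$, write $x=u|x|$ with $u$ unitary (and self-adjoint if
$Y=X_h$), and put $f(z)=\tau(u^*z)$. Then $F$ contains $up/\tau(p)$ for every
non-zero projection $p$ of finite trace. So $\aconv(F)$ is dense in $B_Y$.

In the other cases identify $\M$ with $C(\Omega)$ for a compact space
$\Omega$. Then $\M_0$ consists of the functions vanishing on a closed set
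$D\subset\Omega$, which may be empty. Put $w=1+c$ on $D$ and $w=1$ elsewhere,
with $c=0$ if $X=\M_0$. Then $\|z\|=\max_{s\in\Omega}w(s)|z(s)|$ for $z\in Y$.
Choose $s\in\Omega$ and $\theta\in\T$ with $\theta w(s)x(s)=1$, and let
$f(z)=\theta w(s)z(s)$.

Given $\delta>0$, take a neighbourhood $U$ of $s$ on which $|y-y(s)|<\delta$,
and which misses $D$ if $s\notin D$. Then $w\leq w(s)$ on $U$. Let
$h\in C(\Omega)$ vanish outside $U$ and satisfy $0\leq h\leq1=h(s)$. For
$\lambda\in\T$ the function
$$
z_\lambda=(\ein-h)y+\frac{\lambda}{w(s)}\,h
$$
lies in $B_Y$ and has $|f(z_\lambda)|=1$. Since $w(s)y(s)$ is a convex
combination of two elements of $\T$, the function $(\ein-h)y+y(s)h$ belongs to
$\aconv(F)$. Its distance from $y$ is at most $(1+c)\delta$.
\end{proof}

Combining this theorem with Corollary~\ref{cor-finite} gives the following.

\begin{corollary}
For a real or complex symmetric function space on $[0,1]$, the Daugavet
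property, the ADP, numerical index~$1$ and lushness are equivalent. Up to a
constant factor in the norm, they hold exactly for $L_1[0,1]$ and
$L_\infty[0,1]$.
\end{corollary}

\end{document}
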